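\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\sqrt M}

\begin{document}

\title[The non-isentropic fluid-particle model]
{A short proof of global stability and of the inviscid limit for the
non-isentropic compressible fluid-particle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

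\begin{abstract}
Boudin et al.\ [ESAIM Proc., 28 (2009), 195--210] proposed a model in which a
compressible gas exchanges momentum and energy with a cloud of Brownian
particles. Li, Ni and Xin [arXiv:2607.17115] recently proved that small
perturbations of its equilibrium in $\R^3$ exist globally, uniformly in the
viscosity and heat conductivity, converge at a linear rate as these coefficients
vanish, and decay in time.

We give a short, self-contained proof of these results. We express all exchange
terms through the velocity flux of the Fokker-Planck equation. One linear
estimate then makes the Cauchy problem a contraction on the whole time axis, and
the inviscid limit becomes the Lipschitz dependence of the fixed point on the
coefficients. Global existence requires smallness of only three spatial
derivatives. In the inviscid case we obtain the decay rate of the heat equation
for every spatial derivative up to the highest order.
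\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief review of fluid-particle models}
A thin spray is commonly described by fluid equations for the carrier gas,
coupled through friction to a Vlasov-Fokker-Planck (VFP) equation for the
particles.

\subsubsection{Exchange of momentum}
Global solutions near equilibrium without viscosity were constructed by Carrillo,
Duan and Moussa \cite{CDM} for an incompressible fluid, and by Duan and Liu
\cite{DL} for an isentropic gas. Ni \cite{Ni} revisited the incompressible case
with a compensating function and without mixed space-velocity derivatives. For
the isentropic gas, Li and Shou \cite{LS} obtained global existence, the inviscid
limit and decay up to the highest order in critical Besov spaces. They handle the
undifferentiated quadratic terms by a nonlinear change of unknowns at low
frequencies.

\subsubsection{Exchange of momentum and energy}
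In the model of Boudin et al.\ \cite{B}, the particles diffuse in velocity at a
rate given by the temperature of the gas. Mu and Wang \cite{MW} proved global
stability when viscosity and heat conduction are present. Li, Ni and Xin
\cite{LNX} showed that neither is needed, justified the limit in which both
vanish, and derived decay rates. Their proof is the only one we know. Our purpose
is to give a simpler proof of their main results,
\cite[Theorems 1.1--1.4]{LNX}.

\subsection{The model}
Let $p=(\mu,\lambda,\kappa)$ collect the viscosities and the heat conductivity.
As in \cite{LNX}, the gas constant and the specific heat equal one. The density
$\varrho$, velocity $u$ and temperature $\vartheta$ of the gas, and the particle
distribution $F(t,x,v)$, satisfy for $x,v\in\R^3$
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\varrho u)=0,\\
&\varrho(\partial_tu+u\cdot\nabla u)+\nabla(\varrho\vartheta)
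 -\mu\Delta u-(\mu+\lambda)\nabla\dv u=\int(v-u)F\dd v,\\
&\varrho(\partial_t\vartheta+u\cdot\nabla\vartheta+\vartheta\dv u)
 -\kappa\Delta\vartheta=\Phi_p(u)+\int(|v-u|^2-3\vartheta)F\dd v,\\
&\partial_tF+v\cdot\nabla F=\dv_v\big((v-u)F+\vartheta\nabla_vF\big).
\end{aligned}\right.
\end{equation}
Here $\nabla=\nabla_x$ and
$\Phi_p(u)=\frac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\dv u)^2$. The case $p=0$
is the Euler-VFP system of \cite{B}. With $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, put
\[
\varrho=1+\rho,\quad \vartheta=1+\theta,\quad F=M+\sM f,\qquad
w=(\rho,u,\theta),\quad U=(w,f),
\]
and prescribe $U(0)=U_0=(w_0,f_0)$. We abbreviate
\[
Rw=R_pw=\big(\sqrt\mu\,\nabla u,\ \sqrt{\mu+\lambda}\,\dv u,\
\sqrt\kappa\,\nabla\theta\big).
\]

\subsection{Main results}
We write $\|\cdot\|_m$ for the norm of $H^m=H^m(\R^3_x)$, with values in a
Euclidean space, in $L^2_v$, or in a product of these. It contains no velocity
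derivatives. Set $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and
\[
|f|_\nu^2=\int\big(|\nabla_vf|^2+(1+|v|^2)f^2\big)\dd v,\quad
\|f\|_\nu^2=\int|f|_\nu^2\dd x,\quad
\|f\|_{m,\nu}^2=\sum_{|\alpha|+|\beta|\le m}\|\partial^\alpha_\beta f\|_\nu^2 .
\]
Let $\bP$ be the orthogonal projection of $L^2_v$ onto the span of $\sM$,
$v_i\sM$ and $|v|^2\sM$, and write
\[
\bP f=\Big(a+b\cdot v+\omega\frac{|v|^2-3}{\sqrt6}\Big)\sM,\qquad
f^\perp=f-\bP f .
\]
The energy and the dissipation are
\begin{align*}
\cE_m(U)&=\|w\|_m^2+\|f\|_{H^m_{x,v}}^2,\\
\cD^p_m(U)&=\|b-u\|_m^2+\|\sqrt2\omega-\sqrt3\theta\|_m^2+\|\nabla U\|_{m-1}^2
+\|f^\perp\|_{m,\nu}^2+\|R_pw\|_m^2 .
\end{align*}
Fix an integer $s\ge3$ and a number $\bar p>0$. By a \emph{solution} we mean
$U\in C([0,\infty);H^s)$ which satisfies \eqref{model} in distributions, with
$\varrho,\vartheta>0$ and
$\|Rw\|_s+\sum_{|\alpha|\le s}\|\partial^\alpha f\|_\nu\in
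L^2_{\rm loc}([0,\infty))$.

\begin{thm}\label{T1}
There are $\eps_0,C_0>0$, depending only on $s$ and $\bar p$, with the following
property. If $p\in[0,\bar p]^3$ and $\|U_0\|_s^2\le\eps_0$, then \eqref{model}
has a unique global solution with datum $U_0$. It satisfies
$\varrho,\vartheta\ge\frac12$, and $F\ge0$ if $F_0\ge0$. If in addition
$f_0\in H^s_{x,v}$, then
\begin{equation}\label{main1}
\sup_{t\ge0}\cE_s(U)+\int_0^\infty\cD^p_s(U)\dd t\le C_0\,\cE_s(U_0).
\end{equation}
\end{thm}

The next theorem contains the vanishing viscosity and heat conductivity limit.

\begin{thm}\label{T2}
Let $U,U'$ be the solutions with coefficients $p,p'\in[0,\bar p]^3$ and data
satisfying $\cE_s(U_0),\cE_s(U_0')\le\eps_0$. Then, with $C=C(s,\bar p)$,
\begin{equation}\label{main2}
\sup_{t\ge0}\cE_{s-2}(U-U')+\int_0^\infty\cD^p_{s-2}(U-U')\dd t
\le C\big(\cE_{s-2}(U_0-U_0')+|p-p'|^2\big).
\end{equation}
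If $p\to p'$ and $\cE_{s-2}(U_0-U_0')\to0$, then $U\to U'$ strongly in
$L^\infty(\R^+;H^{s-1}\times H^{s-1}_{x,v})$ and weakly-$*$ in
$L^\infty(\R^+;H^s\times H^s_{x,v})$.
\end{thm}

Finally, we state the decay rates for the Euler-VFP system.

\begin{thm}\label{T3}
Let $p=0$, $\|U_0\|_s^2\le\eps_0$ and
$L:=\|w_0\|_{L^1}+\|f_0\|_{L^2_v(L^1_x)}<\infty$. Then, with $C_L$ depending
only on $s$ and $L$,
\begin{gather}
\|\nabla^kU(t)\|_0\le C_L(1+t)^{-\frac34-\frac k2},\qquad 0\le k\le s,
\label{d1}\\
\|w(t)\|_{L^r}+\|f(t)\|_{L^2_v(L^r_x)}\le C_L(1+t)^{-\frac32(1-\frac1r)},
\qquad 2\le r\le\infty,\label{d2}\\
\|(b-u,\ \sqrt2\omega-\sqrt3\theta,\ f^\perp)(t)\|_0\le C_L(1+t)^{-\frac54}.
\label{d3}
\end{gather}
\end{thm}

\begin{rem}
Take $s=4$. Solutions satisfying \eqref{main1} are those called classical in
\cite{LNX}, and Theorem \ref{T1} contains \cite[Theorem 1.1]{LNX}. Its case $p=0$
and Theorem \ref{T2} with $p'=0$ contain \cite[Theorems 1.2 and 1.3]{LNX}, with
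the error measured in $H^2$ instead of $H^1$. Theorem \ref{T3} contains
\cite[Theorem 1.4]{LNX}, where the rate for $k\ge2$ and for $r\ge6$ is
$(1+t)^{-5/4}$. We do not discuss the periodic variants in
\cite[Section 6]{LNX}.
\end{rem}

\begin{rem}
Uniformity in $p$ has to be understood on bounded sets. No upper bound is
displayed in \cite[Theorem 1.1]{LNX}, but one is used in \cite[Lemma 3.2]{LNX},
and the estimate fails without one. Indeed, suppose that \eqref{main1} held with
a fixed $C_0$ as $\mu+\lambda\to\infty$, for a fixed datum with $\rho_0\ne0$.
Along fluid trajectories, $\log\varrho$ would change by at most
$\int_0^t\|\dv u\|_{L^\infty}\le C\sqrt{t/(\mu+\lambda)}$. Hence
$\|\nabla\rho\|_1\gtrsim\|\rho\|_{L^\infty}\ge c$ for $t\le c(\mu+\lambda)$,
contradicting the bound on $\int_0^\infty\|\nabla\rho\|_1^2\dd t$.
\end{rem}

\subsection{Main strategies of the proofs}
Three observations shorten the argument.

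\emph{The exchange terms factor through one operator.} The dissipation controls
$\nabla U$ but not $U$, so quadratic terms such as $au$ and $a\theta$ cannot be
estimated one at a time. In \cite{LNX} they are matched against pieces of the
kinetic nonlinearity. We keep the Fokker-Planck flux in one piece instead. Its
linear part defines an operator $B$, the linearized coupling is $B^*B$, and the
troublesome terms add up to $B^*q$ with $q$ quadratic. In an energy estimate $q$
is paired with the dissipated quantity $BU$, and the Cauchy-Schwarz inequality
suffices.

\emph{One linear estimate gives Theorems \ref{T1} and \ref{T2}.} We freeze the
coefficients and prove an estimate on $[0,\infty)$, uniformly in $p$
(Proposition \ref{P}). The compensating functional in it needs to be computed
only on the six-dimensional kernel of $B$. The solution is then the fixed point
of a contraction. This replaces the nonlinear local theory, the compactness
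argument and the separate energy method for the error in
\cite[Section 4]{LNX}.

\emph{Decay follows from the same energy inequalities.} Nash's inequality and the
basic energy identity give an estimate $\mathsf m\lesssim1+L+\mathsf m^{2/3}$
for the supremum $\mathsf m$ of the Fourier transform of $U$. Being sublinear, it
closes for every $L$. We need no linear decay theory, Duhamel formula or
decomposition of the equations into low and high frequencies.

Several ingredients are borrowed. The symmetrizer is the usual one for gas
dynamics, also used in \cite{LNX}. The compensating functional is a variant of
the moment functionals of \cite{DFT,CDM,MW,LNX}, and the idea goes back to
Shizuta and Kawashima \cite{SK}; see also \cite{Ni}. The factorization $A^*A$ of
the Fokker-Planck operator is classical \cite{V}. Kinetic sources of the form
$A^*\cdot q$, subject to moment conditions on $q$, occur in the linear decay
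estimates of \cite{DFT,CDM,LNX}. Sources lying in the range of the dissipation
are familiar from hyperbolic balance laws \cite{HN,Y}. That velocity derivatives
can be left out of the existence proof is known for constant temperature
\cite{CDM,Ni,LS}. The decay argument follows the line of Nash \cite{N}, Guo and
Wang \cite{GW} and Xin and Xu \cite{XX}. Almost monotone higher energies are used
to obtain decay in \cite{Ni} as well.

\subsection{Outline of the paper}
Section 2 rewrites the system and lists the standard facts that we use. No result
on fluid-particle systems is among them. Sections 3, 4 and 5 prove Theorems
\ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Preliminaries}

\subsection{Notations}
Let $\mathbb H=\R^5\times L^2_v$. A general element is $V=(z,h)$ with
$z=(z_\rho,z_u,z_\theta)$, and $g\in\R^5$ is identified with $(g,0)$. We use
$|\cdot|$ and $\langle\cdot,\cdot\rangle$ in $L^2_v$ and $\mathbb H$, and
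$\|\cdot\|=\|\cdot\|_0$ and $(\cdot,\cdot)$ after integration in $x$. For
$J\in(L^2_v)^3$, the moment $\langle J,\sM\rangle$ is a vector and
$\langle J,v\sM\rangle$ is a scalar. The space $H^m_*=H^m\cap\dot H^{-1}$ has the
norm $\|g\|_{m,*}=\|g\|_m+\|g\|_{\dot H^{-1}}$. Repeated indices are summed.

The constants $c,C$ and those implicit in $\lesssim$ and $\sim$ depend only on $s$
and $\bar p$. They are independent of a small number $\delta>0$, which is reduced
finitely many times. In particular, $\|w\|_s\le\delta$ implies $|w|\le\frac12$.

\subsection{The Fokker-Planck flux and the operator $B$}
Let $A=\nabla_v+\frac v2$ and $A^*=-\nabla_v+\frac v2$. Then
$A^*\cdot A=-\Delta_v+\frac{|v|^2}4-\frac32$, and therefore
\begin{equation}\label{A}
|h|_\nu^2\sim|Ah|^2+|h|^2,\qquad |A^*h|^2=|Ah|^2+3|h|^2 .
\end{equation}
Define
\[
BV=Ah-z_u\sM-z_\theta\,v\sM,\qquad Q(z,h)=z_uh+z_\theta A^*h .
\]
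The formal adjoint of $B$ is
$B^*J=\big(0,-\langle J,\sM\rangle,-\langle J,v\sM\rangle,A^*\cdot J\big)$. With
$G=\sM+f$, the normalized flux is
\begin{equation}\label{flux}
J:=\frac{(v-u)F+\vartheta\nabla_vF}{\sM}=AG-uG-\theta A^*G=BU-Q(w,f).
\end{equation}
The kinetic equation reads $\partial_tf+v\cdot\nabla f+A^*\cdot J=0$. After an
integration by parts in $v$, the two integrals in \eqref{model} are
$\langle J,\sM\rangle$ and $\langle J,(v-u)\sM\rangle$. We divide the second and
third equations by $\varrho$ and use $\varrho^{-1}=1-\rho/\varrho$. Then
\eqref{model} becomes
\begin{equation}\label{sys}
\cP_{p,w}U=B^*Q(w,f)+N_p(U),
\end{equation}
where
\begin{align*}
\cP_{p,w}V&=\partial_tV+T_wV+\varrho^{-1}R^*Rz+B^*BV,\qquad
T_wV=\big(\mathsf E_i(w)\partial_iz,\ v\cdot\nabla h\big),\\
\mathsf E_i(w)\partial_iz&=u\cdot\nabla z+\Big(\varrho\dv z_u,\
\frac\vartheta\varrho\nabla z_\rho+\nabla z_\theta,\ \vartheta\dv z_u\Big),\\
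R^*Rz&=-\big(0,\ \mu\Delta z_u+(\mu+\lambda)\nabla\dv z_u,\
\kappa\Delta z_\theta\big),\\
N_p(U)&=\Lambda(w)J+\varrho^{-1}\Phi_p(u)e_5,\qquad
\Lambda(w)J=-\varrho^{-1}\big(0,\ \rho\langle J,\sM\rangle,\
\langle J,(\rho v+u)\sM\rangle\big).
\end{align*}
Here $e_5$ is the last basis vector of $\R^5$. All that matters about $N_p$ is
that $\Lambda$ is smooth with $\Lambda(0)=0$, and that $\Phi_p(u)$ is linear in
$p$ and is a quadratic form in $R_pw$ with bounded coefficients.

Let $\Pi$ be the orthogonal projection of $\mathbb H$ onto $\ker B$, and let
$V^\sharp=V-\Pi V$.

\begin{lem}\label{LB}
The kernel of $B$ consists of the elements
\begin{equation}\label{ker}
\Big(\rho,u,\theta,\big(a+u\cdot v+\tfrac12\theta(|v|^2-3)\big)\sM\Big),
\qquad(\rho,u,\theta,a)\in\R^6 .
\end{equation}
Moreover, for every $U=(w,f)$ with $|f|_\nu<\infty$,
\begin{gather}
|BU|^2\sim|f^\perp|_\nu^2+|b-u|^2+|\sqrt2\omega-\sqrt3\theta|^2,\label{B1}\\
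|U^\sharp|\le|BU|,\qquad |f|_\nu\lesssim|U|+|BU|.\label{B2}
\end{gather}
\end{lem}

\begin{proof}
Since $A(\phi\sM)=(\nabla_v\phi)\sM$, we get \eqref{ker} and
\[
BU=Af^\perp+(b-u)\sM+\big(\sqrt{2/3}\,\omega-\theta\big)v\sM .
\]
The three terms are orthogonal, because $A_i^*\sM$ and $A^*\cdot(v\sM)$ lie in
the range of $\bP$. The Gaussian Poincar\'e inequality states that $|h|\le|Ah|$
for $h\perp\sM$. With \eqref{A} it gives \eqref{B1}. Next, let $(w,\bar f)$ be
the element \eqref{ker} with the same $w$ and $a$ as $U$. Then
$|U^\sharp|\le|f-\bar f|\le|A(f-\bar f)|=|BU|$. The last bound follows from
\eqref{A}.
\end{proof}

\subsection{Analytic tools}
We first recall the Moser inequalities \cite[Proposition 2.1]{Ma}. For
$|\alpha|=j\ge1$, smooth $\Psi$, and $w$ with values in a fixed compact subset of
the domain of $\Psi$,
\begin{equation}\label{moser}
\begin{gathered}
\|\partial^\alpha(\phi\psi)\|\lesssim\|\phi\|_{L^\infty}\|\nabla^j\psi\|
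+\|\psi\|_{L^\infty}\|\nabla^j\phi\|,\qquad
\|\partial^\alpha\Psi(w)\|\lesssim\|\nabla^jw\|,\\
\|[\partial^\alpha,\phi]\psi\|\lesssim\|\nabla\phi\|_{L^\infty}\|\nabla^{j-1}\psi\|
+\|\psi\|_{L^\infty}\|\nabla^j\phi\|.
\end{gathered}
\end{equation}
We also use the Sobolev inequalities $\|\psi\|_{L^6}\lesssim\|\nabla\psi\|$,
$\|\psi\|_{L^3}\lesssim\|\psi\|_1$ and
$\|\psi\|_{L^\infty}\lesssim\|\nabla\psi\|_1$. All of these hold, with the usual
proofs, when $\psi$ takes values in a Hilbert space.

\begin{lem}\label{Lprod}
Let $0\le m\le k,l\le s$ be integers with $k+l\ge m+2$. Then
\begin{equation}\label{prod}
\|\phi\psi\|_{m,*}\lesssim\|\phi\|_k\|\psi\|_l,\qquad\text{and}\qquad
\|\phi\psi\|_m\lesssim\|\phi\|_k\|\nabla\psi\|_{l-1}\ \text{ if }l\ge1 .
\end{equation}
If $\|w\|_s,\|w'\|_s\le\delta$ and $\Psi$ is smooth on $\{|w|\le\frac12\}$, then
multiplication by $\Psi(w)$ is bounded on $H^m$ and on $H^m_*$, and
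$\|\Psi(w)-\Psi(w')\|_m\lesssim\|w-w'\|_m$.
\end{lem}

\begin{proof}
Each term of Leibniz's formula is a product of type $H^2\cdot L^2$ or
$H^1\cdot H^1$, and hence lies in $L^2$. Also
$L^2\cdot H^1\subset L^{6/5}\subset\dot H^{-1}$. For the second inequality,
measure an undifferentiated $\psi$ in $L^\infty$ if $l\ge2$, and in $L^6$ if
$l=1$. Next, $\Psi(w)-\Psi(0)$ is bounded in $H^s$ by \eqref{moser}, so
\eqref{prod} gives the multiplier property. The same argument applies to the
smooth function $\Psi_1$ in $\Psi(w)-\Psi(w')=\Psi_1(w,w')(w-w')$.
\end{proof}

\begin{lem}[{\cite{Fr} and \cite[Chapters 1 and 3]{LM}}]\label{Lstd}
\emph{(i)} Let $j_\epsilon$ be a standard mollifier, let $\phi\in C^1$ be bounded
with bounded gradient, and let $\psi\in L^2$. Then
$j_\epsilon*(\phi\,\partial_i\psi)-\phi\,\partial_i(j_\epsilon*\psi)$ has $L^2$
norm at most $C\|\nabla\phi\|_{L^\infty}\|\psi\|$, and tends to $0$ in $L^2$.

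\emph{(ii)} Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand
triple of separable Hilbert spaces. Every
$V\in L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$ is continuous in
$\mathcal H$, and
$\ddt\|V\|_{\mathcal H}^2=2\langle\partial_tV,V\rangle$. Suppose that
$\mathcal A(t):\mathcal V\to\mathcal V'$ is measurable and uniformly bounded,
with $\langle\mathcal A(t)V,V\rangle\ge c_1\|V\|_{\mathcal V}^2
-c_2\|V\|_{\mathcal H}^2$ and $c_1>0$. Then $\partial_tV+\mathcal AV=g$,
$V(0)=V_0$ has a solution in this class for all $V_0\in\mathcal H$ and
$g\in L^2(0,T;\mathcal V')$.
\end{lem}

\section{Global existence, uniformly in $\mu$, $\lambda$ and $\kappa$}

For $0\le k\le m\le s$ and $m\ge1$, define
\begin{align*}
D_{k,m}(V)^2&=\sum_{k\le|\alpha|\le m}\big(\|B\partial^\alpha V\|^2
+\|R\partial^\alpha z\|^2\big)+\sum_{k<|\alpha|\le m}\|\partial^\alpha V\|^2,
\qquad D_m=D_{0,m},\\
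\|V\|_{X^m}^2&=\|V\|_{L^\infty_tH^m}^2
+\int_0^\infty\big(D_m(V)^2+\|\partial_tz\|_{m-1}^2\big)\dd t,\\
\|V\|_{Y^m}^2&=\|V\|_{X^m}^2+\|h\|_{L^\infty_tH^m_{x,v}}^2
+\int_0^\infty\|h^\perp\|_{m,\nu}^2\dd t .
\end{align*}
These depend on $p$ through $R$, and we write $X^m_p$, $Y^m_p$ when this matters.
By \eqref{B1},
\begin{equation}\label{Y}
\sup_{t\ge0}\cE_m(V)+\int_0^\infty\cD^p_m(V)\dd t\lesssim\|V\|_{Y^m_p}^2 .
\end{equation}

\subsection{A priori estimates}
In this subsection $w$ is a given function with
\begin{equation}\label{H}
\|w\|_{L^\infty_tH^s}\le\delta,\qquad \int_0^\infty n^2\dd t\le1,\qquad
\text{where } n:=\|\nabla w\|_{s-1}+\|\partial_tw\|_{s-1}.
\end{equation}
We study the linear equation
\begin{equation}\label{lin}
\cP_{p,w}V=B^*q+g,
\end{equation}
where $q$ takes values in $(L^2_v)^3$ and $g$ in $\R^5$. Let
$S=\operatorname{diag}(\varrho^{-2},\vartheta^{-1}I_3,\vartheta^{-2})$, extended
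by the identity on $L^2_v$. The matrices $S\mathsf E_i(w)$ are symmetric.

\begin{lem}\label{LE}
Let $V$ solve \eqref{lin} on $(0,T)$, with $V\in L^\infty_tL^2$ and
$BV,Rz,q,g\in L^2_tL^2$. Then $V\in C([0,T];L^2)$, the function $(SV,V)$ is
absolutely continuous, and
\begin{equation}\label{E}
\ddt(SV,V)+\|BV\|^2+\|Rz\|^2\le2(Sg,z)+C\|q\|^2
+Cn\|z\|\min\{\|z\|,\|\nabla z\|\}.
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{lin} with $2SV$ gives
\begin{align*}
&\ddt(SV,V)+2(BV-q,BSV)+2\big(Rz,R(\varrho^{-1}Sz)\big)\\
&\qquad=2(Sg,z)+\big([\partial_tS+\partial_i(S\mathsf E_i)]z,z\big).
\end{align*}
As $SV-V$ has no kinetic component, $|BSV-BV|\lesssim|w||z|$. As $S$ acts on
$z_u$ and on $z_\theta$ by scalars,
$|R(\varrho^{-1}Sz)-Rz|\lesssim\delta|Rz|+|\nabla w||z|$. Young's inequality now
gives \eqref{E} with the last term replaced by $C\int\chi|z|^2\dd x$, where
$\chi=|\partial_tw|+|\nabla w|+|w|^2$. Since
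$\|\chi\|_{L^\infty}+\|\chi\|_{L^3}\lesssim n$, the bound \eqref{E} follows.

To justify the calculation, mollify in $x$. By Lemma \ref{Lstd}(i), applied to
$z$ and $Rz$, the function $j_\epsilon*V$ solves \eqref{lin} with sources that
converge to $q$ and $g$ in $L^2_tL^2$. For this function the calculation is valid
by Lemma \ref{Lstd}(ii). Applied to differences, \eqref{E} and Gronwall's
inequality show that $j_\epsilon*V$ is Cauchy in $C([0,T];L^2)$. We may therefore
pass to the limit in the identity.
\end{proof}

Next we recover the dissipation of $\nabla V$. Besides the moments $a(h)$ and
$b(h)$, we use
\[
\Gamma_{ij}(h)=\big\langle h,(v_iv_j-\tfrac13\delta_{ij}|v|^2)\sM\big\rangle,
\qquad \Theta_i(h)=\big\langle h,(v_i^3-3v_i)\sM\big\rangle ,
\]
which vanish on the range of $\bP$. Set
\[
\cK(V)=(\Theta(h),\nabla z_\theta)+6(\Gamma(h),\nabla z_u)
+(z_u,\nabla z_\rho)+(b(h),\nabla a(h)).
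\]
Clearly $|\cK(V)|\lesssim\|V\|\|\nabla V\|$.

\begin{lem}\label{LK}
If $V$ is as in Lemma \ref{LE} and $D_1(V)\in L^2(0,T)$, then
\begin{equation}\label{K}
\ddt\cK(V)+c\|\nabla V\|^2\le C\big(\|BV\|_1^2+\|Rz\|_1^2+\|q\|^2+\|g\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\cK(V,W)$ be the derivative of $\cK$ at $V$ in the direction $W$. This form
is bilinear. Integration by parts gives
$|\cK(V,W)|\lesssim\|\nabla V\|\|\pi W\|$, where $\pi W$ lists the fluid
components of $W$ and its moments $a,b,\Gamma,\Theta$. These are moments against
Schwartz functions. Hence $|\pi B^*q|\lesssim|q|$ and
$|\pi T_0W|\lesssim|\nabla W|$, where $T_0$ is $T_w$ at $w=0$.

Suppose first that $V$ takes values in $\ker B$, and for this paragraph name its
components as in \eqref{ker}. Then $\Gamma(h)=0$, $\Theta(h)=0$ and $b(h)=u$. The
fluid part of $T_0V$ is $(\dv u,\nabla\rho+\nabla\theta,\dv u)$. The moments $a$,
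$b$, $\Gamma_{ij}$, $\Theta$ of its kinetic part $v\cdot\nabla h$ are,
respectively,
\[
\dv u,\qquad\nabla a+\nabla\theta,\qquad
\partial_iu_j+\partial_ju_i-\tfrac23\delta_{ij}\dv u,\qquad3\nabla\theta .
\]
The second term of $\cK$ thus contributes $6\|\nabla u\|^2+2\|\dv u\|^2$, while
the contributions of the last two each contain $-\|\dv u\|^2$. Therefore
\[
\cK(V,T_0V)=3\|\nabla\theta\|^2+6\|\nabla u\|^2+\|\nabla\rho\|^2+\|\nabla a\|^2
+(\nabla\theta,\nabla\rho+\nabla a)\ge c\|\nabla V\|^2 .
\]

For general $V=\Pi V+V^\sharp$, bilinearity and \eqref{B2} give
\[
\cK(V,T_0V)\ge c\|\nabla\Pi V\|^2-C\|\nabla V\|\|\nabla V^\sharp\|
\ge c\|\nabla V\|^2-C\|\nabla BV\|^2 .
\]
Finally, $\ddt\cK(V)=-\cK(V,T_0V)+\cK(V,\partial_tV+T_0V)$, and \eqref{lin} shows
that
\[
\|\pi(\partial_tV+T_0V)\|\lesssim\delta\|\nabla V\|+\|Rz\|_1+\|BV\|+\|q\|+\|g\|.
\]
In particular $\pi V\in L^2_tH^1\cap H^1_tL^2$, which justifies the
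differentiation. Young's inequality gives \eqref{K}.
\end{proof}

The derivative $V_\alpha=\partial^\alpha V$ solves \eqref{lin} with the sources
$\partial^\alpha q$ and
\begin{equation}\label{ga}
g_\alpha=\partial^\alpha g-[\partial^\alpha,\mathsf E_i(w)]\partial_iz
-[\partial^\alpha,\varrho^{-1}]R^*Rz .
\end{equation}
For $|\alpha|\le m\le s$, the commutators are sums of terms
$\partial^\gamma\nabla\Psi(w)\,\partial^{\gamma'}\psi$ with
$|\gamma|+|\gamma'|\le m-1$ and $\psi\in\{\nabla z,R^*Rz\}$. Since $s\ge3$,
Lemma \ref{Lprod} gives
\begin{equation}\label{ga2}
\|g_\alpha\|\lesssim\|g\|_m+\delta\big(\|\nabla z\|_{m-1}+\|Rz\|_m\big).
\end{equation}
For a small constant $\eta>0$, independent of $\delta$, put
\[
E_{k,m}(V)=\sum_{k\le|\alpha|\le m}(SV_\alpha,V_\alpha)
+\eta\sum_{k\le|\alpha|<m}\cK(V_\alpha)\ \sim\sum_{k\le|\alpha|\le m}\|V_\alpha\|^2 .
\]
We sum \eqref{E} and $\eta$ times \eqref{K} over these indices, and fix $\eta$ so
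that the terms with $B$ and $R$ on the right of \eqref{K} are absorbed. The
result is
\begin{equation}\label{sum}
\begin{split}
\ddt E_{k,m}(V)+cD_{k,m}(V)^2\le C\sum_{k\le|\alpha|\le m}\Big(
&|(Sg_\alpha,z_\alpha)|+\|g_\alpha\|^2+\|\partial^\alpha q\|^2\\
&+n\|z_\alpha\|\min\{\|z_\alpha\|,\|\nabla z_\alpha\|\}\Big).
\end{split}
\end{equation}

\begin{prop}\label{P}
Assume \eqref{H}. Let $1\le m\le s$, $V_0\in H^m$, $q\in L^2_tH^m$ and
$g\in L^2_tH^m_*$. Then \eqref{lin} has a solution $V\in C([0,\infty);H^m)$ with
$V(0)=V_0$, unique in the class of Lemma \ref{LE}, and
\begin{gather}
\ddt E_{0,m}(V)+cD_m(V)^2\le C\big(n^2\|V\|_m^2+\|q\|_m^2+\|g\|_{m,*}^2\big),
\label{P1}\\
\|V\|_{X^m}\lesssim\|V_0\|_m+\|q\|_{L^2_tH^m}+\|g\|_{L^2_tH^m_*}.\label{P2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Existence.} Add $-\epsilon\Delta V$, with $0<\epsilon\le1$, to the left of
\eqref{lin}. Take $\mathcal H=H^m$ and
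$\mathcal V=\{V\in H^{m+1}:BV\in H^m\}$. The spatial operator is bounded from
$\mathcal V$ to $\mathcal V'$, by \eqref{B2} and Lemma \ref{Lprod}. Its quadratic
form is at least
\[
\epsilon\|\nabla V\|_m^2+\|BV\|_m^2-C\|z\|_{m+1}\|z\|_m,
\]
because $v\cdot\nabla$ is skew and the leading viscous terms
$(\varrho^{-1}Rz_\alpha,Rz_\alpha)$ are nonnegative. So Lemma \ref{Lstd}(ii)
provides a solution. The new term does not affect \eqref{E}, since
\[
2\epsilon\big(\nabla V_\alpha,\nabla(SV_\alpha)\big)
\ge-C\int|\nabla w|^2|z_\alpha|^2\dd x .
\]
By \eqref{E}, \eqref{ga2} and Gronwall's inequality, $V$ is bounded in
$L^\infty(0,T;H^m)$, and $BV,Rz$ are bounded in $L^2(0,T;H^m)$, uniformly in
$\epsilon$ for each $T$. A weak limit as $\epsilon\to0$ solves \eqref{lin} with
datum $V_0$. Lemma \ref{LE} gives uniqueness, and the continuity of each
$V_\alpha$.

\emph{Estimates.} We use \eqref{sum} with $k=0$. For $\alpha=0$, we have
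$|(Sg,z)|\lesssim\|g\|_{m,*}\|\nabla z\|$ by Lemma \ref{Lprod}. For
$\alpha\ne0$, we have $\|z_\alpha\|\le D_m(V)$. In view of \eqref{ga2}, the right
side of \eqref{sum} is at most
\[
C\big(\|g\|_{m,*}+n\|V\|_m+\delta D_m(V)\big)D_m(V)+C\|g\|_m^2+C\|q\|_m^2 .
\]
This proves \eqref{P1}. Equation \eqref{lin} also gives
\begin{equation}\label{dt}
\|\partial_tz\|_{m-1}\lesssim D_m(V)+\|q\|_m+\|g\|_m .
\end{equation}
Since $\int_0^\infty n^2\dd t\le1$, Gronwall's inequality yields \eqref{P2}.
\end{proof}

Velocity derivatives are estimated afterwards, from the kinetic equation alone.

\begin{lem}\label{LV}
The solution in Proposition \ref{P} satisfies
\[
\|V\|_{Y^m}\lesssim\|V\|_{X^m}+\|h(0)\|_{H^m_{x,v}}+\|q\|_{L^2_tH^m_{x,v}}
\]
whenever the right side is finite.
\end{lem}

\begin{proof}
The self-adjoint operator $A^*\cdot A$ preserves the range of $\bP$, and so
commutes with $\bP$. Applying $I-\bP$ to the kinetic component of \eqref{lin}, we
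find
\[
(\partial_t+v\cdot\nabla+A^*\cdot A)h^\perp=A^*\cdot q+\ell,\qquad
\ell=\bP(v\cdot\nabla h-A^*\cdot q)-v\cdot\nabla\bP h .
\]
Here $\ell$ is $\sM$ times a polynomial in $v$ of degree at most three. Hence
$\|\partial^\alpha_\beta\ell\|\lesssim D_m(V)+\|q\|_m$ for $|\alpha|<m$ and
$|\beta|\le m$. Let
\[
d_j=\sum_{|\beta|=j,\ |\alpha|\le m-j}\|\partial^\alpha_\beta h^\perp\|_\nu^2 ,
\]
so that $d_0\lesssim D_m(V)^2$. For $|\beta|=j\ge1$ and $|\alpha|\le m-j$, the
function $\phi=\partial^\alpha_\beta h^\perp$ solves the same equation with right
side $A^*\cdot\partial^\alpha_\beta q+r$. The remainder $r$ is a linear
combination of
\[
\partial^\alpha_\beta\ell,\qquad\partial^\alpha_{\beta-e_i}q_i,\qquad
\partial^{\alpha+e_i}_{\beta-e_i}h^\perp,\qquad
v_i\partial^\alpha_{\beta-e_i}h^\perp,\qquad\partial^\alpha_{\beta-2e_i}h^\perp .
\]
Moreover $\|\phi\|^2\le d_{j-1}$. Testing with $\phi$ and using \eqref{A}, we
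obtain
\[
\ddt\|\phi\|^2+c\|\phi\|_\nu^2\le C\Big(\sum_{i<j}d_i+D_m(V)^2
+\|q\|_{H^m_{x,v}}^2\Big).
\]
Integration in time and induction on $j$ prove the estimate. At step $j$, the
test is justified by taking the last velocity derivative as a difference quotient
and mollifying in $x$. The bounds are uniform in both regularizations.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We begin with the nonlinear terms. Let $1\le m\le s$ and $\{k,l\}=\{m,s\}$. For
any $z$ and $V'=(z',h')$,
\begin{equation}\label{Q}
\|Q(z,h')\|_m\lesssim\|z\|_kD_l(V'),\qquad
\|Q(z,h')\|_{H^m_{x,v}}\lesssim\|z\|_k\big(D_l(V')+\|h'^\perp\|_{l,\nu}\big).
\end{equation}
The first bound is the second inequality in \eqref{prod}, because
$\|\nabla(h',A^*h')\|_{l-1}\lesssim D_l(V')$ by \eqref{B2}. The same inequality
handles all velocity derivatives of $Q(z,\bP h')$. For
$\partial_\beta Q(z,h'^\perp)$, use the first inequality in \eqref{prod} with the
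indices $m-|\beta|$, $k$, $l-|\beta|$.

Let $\mathcal B_p=\{U:\|U\|_{X^s_p}\le\delta\}$. If $U\in\mathcal B_p$, then $w$
satisfies \eqref{H}, and $\|J\|_s\lesssim D_s(U)$ by \eqref{flux} and \eqref{Q}.
Also $\|\Phi_p(u)\|_{s,*}\lesssim\|Rw\|_2\|Rw\|_s\lesssim\delta D_s(U)$ by
\eqref{moser} and \eqref{prod}. Hence
\begin{equation}\label{N}
\|Q(w,f)\|_s+\|N_p(U)\|_{s,*}\lesssim\delta D_s(U).
\end{equation}
Given a datum $U_0$, we can thus define $\cT_pU$ as the solution $V$ of
\[
\cP_{p,w}V=B^*Q(w,f)+N_p(U),\qquad V(0)=U_0 .
\]
The next lemma gives both the contraction property and the inviscid limit.

\begin{lem}\label{LT}
Let $U\in\mathcal B_p$ and $U'\in\mathcal B_{p'}$. Let $V=\cT_pU$ and
$V'=\cT_{p'}U'$ correspond to data with $\|U_0\|_s,\|U_0'\|_s\le\delta$. Then,
with $m=s-2$ and a constant $C_1\ge1$,
\begin{align}
\|V\|_{X^s_p}&\le C_1\big(\|U_0\|_s+\delta\|U\|_{X^s_p}\big),\label{T-a}\\
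\|V-V'\|_{X^m_p}&\le C_1\big(\|U_0-U_0'\|_m+|p-p'|+\delta\|U-U'\|_{X^m_p}\big).
\label{T-b}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from \eqref{P2} and \eqref{N}. Write
$\tilde U=(\tilde w,\tilde f)=U-U'$. Subtracting the two equations gives
$\cP_{p,w}(V-V')=B^*\tilde q+g^1+g^2+g^3$, where
\begin{align*}
\tilde q&=Q(w,\tilde f)+Q(\tilde w,f'),\\
g^1&=\Lambda(w)(B\tilde U-\tilde q)+\varrho^{-1}\big(\Phi_p(u)-\Phi_p(u')\big)e_5,\\
g^2&=\big(\Lambda(w)-\Lambda(w')\big)J'
-\big(\mathsf E_i(w)-\mathsf E_i(w')\big)\partial_iz'
+\Big(\frac1\varrho-\frac1{\varrho'}\Big)
\big(\Phi_{p'}(u')e_5-R_{p'}^*R_{p'}z'\big),\\
g^3&=\varrho^{-1}\big((\Phi_p-\Phi_{p'})(u')e_5-(R_p^*R_p-R_{p'}^*R_{p'})z'\big).
\end{align*}
Let $D'=D_s(U')+D_s(V')$, computed with $p'$. Then
$\|D'\|_{L^2_t}\lesssim\delta$ by \eqref{T-a}. We apply \eqref{Q} and Lemma
\ref{Lprod}, the latter in the form $H^m\cdot H^{s-1}\subset H^m_*$.

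In $g^1$, the difference $\Phi_p(u)-\Phi_p(u')$ is bilinear in $R_p\tilde w$ and
$R_p(w+w')$, and the second factor is $O(\delta)$ in $H^{s-1}$. Each term of
$g^2$ is a difference $\Psi(w)-\Psi(w')$ times a factor which is $O(D')$ in
$H^{s-1}$. In $g^3$, both $\Phi_p$ and $R_p^*R_p$ are linear in $p$, and
$\|\nabla^2z'\|_{m,*}\lesssim\|\nabla z'\|_{s-1}$. Therefore
\[
\|\tilde q\|_m+\|g^1+g^2+g^3\|_{m,*}\lesssim\delta D_m(\tilde U)
+\big(\|\tilde w\|_m+|p-p'|\big)D' .
\]
Now \eqref{P2} gives \eqref{T-b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Choose $\delta$ with $C_1\delta\le\frac12$, and then $\eps_0$
with $4C_1\sqrt{\eps_0}\le\delta$. By weak lower semicontinuity, $\mathcal B_p$
is complete for the distance of $X^{s-2}_p$. By Lemma \ref{LT}, $\cT_p$ is a
contraction of $\mathcal B_p$ into itself. Its fixed point $U$ solves
\eqref{sys}, is continuous in $H^s$ by Proposition \ref{P}, and satisfies
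\begin{equation}\label{X}
\|U\|_{X^s}\le2C_1\|U_0\|_s\le\delta/2 .
\end{equation}
In particular, $\varrho,\vartheta\ge\frac12$.

\emph{Uniqueness.} All the estimates above hold on $[0,t]$ as well. Let $U'$ be
another solution with the same datum. Its $X^s$ norm over $[0,t]$ is continuous
in $t$, and is less than $\delta$ for small $t$. As long as it is at most
$\delta$, \eqref{T-b} gives $U'=U$ on $[0,t]$, so that it is at most $\delta/2$.
Hence $U'=U$ for all time.

\emph{The bound \eqref{main1}.} Let $U^0=0$ and $U^{j+1}=\cT_pU^j$. Lemma
\ref{LV}, \eqref{Q} and \eqref{T-a} give
\[
\|U^{j+1}\|_{Y^s}\le C\cE_s(U_0)^{1/2}+C\delta\|U^j\|_{Y^s}.
\]
For $C\delta\le\frac12$, the iterates are bounded in $Y^s$ by
$2C\cE_s(U_0)^{1/2}$, and so is their limit $U$. Now use \eqref{Y}.

\emph{Positivity.} Let $G_-=\min\{G,0\}$, where $G=\sM+f$. On $\{G<0\}$ we have
$\sM<|f|$, so $\|G_-\|_\nu\lesssim\|f\|_\nu$. We may therefore test
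$\partial_tG+v\cdot\nabla G+A^*\cdot J=0$ with $G_-$. By \eqref{flux} and
\eqref{A},
\[
\frac12\ddt\|G_-\|^2=-\|AG_-\|^2+(uG_-+\theta A^*G_-,AG_-)\le C\|G_-\|^2 .
\]
If $F_0\ge0$, then $G_-(0)=0$, and so $G_-=0$ for all time.
\end{proof}

\section{The vanishing viscosity and heat conductivity limit}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m=s-2$ and $\tilde U=U-U'$. Since $U$ and $U'$ are fixed points,
\eqref{T-b} gives
\[
\|\tilde U\|_{X^m_p}\le2C_1\big(\|U_0-U_0'\|_m+|p-p'|\big).
\]
We apply Lemma \ref{LV} to $\tilde U$, with the source
$\tilde q=Q(w,\tilde f)+Q(\tilde w,f')$. By \eqref{Q},
\[
\|\tilde U\|_{Y^m_p}\lesssim\cE_m(U_0-U_0')^{1/2}
+\big(1+\|U'\|_{Y^s_{p'}}\big)\|\tilde U\|_{X^m_p}+\delta\|\tilde U\|_{Y^m_p}.
\]
By the proof of Theorem \ref{T1}, $\|U'\|_{Y^s_{p'}}\lesssim1$, and the last term
is finite and can be absorbed. With \eqref{Y}, this proves \eqref{main2}. The two
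convergence statements follow from \eqref{main2}, the uniform bound \eqref{main1}
and interpolation.
\end{proof}

\section{Time decay rates for $\mu=\lambda=\kappa=0$}

Let $U$ be as in Theorem \ref{T3}. We write $q=Q(w,f)$, $g=\Lambda(w)J$,
$E_k=E_{k,s}(U)$ and $D=D_s(U)$. By \eqref{dt} and \eqref{N}, $n\lesssim D$. The
right side of \eqref{P1} is thus $O(\delta^2D^2)$, and
\begin{equation}\label{E0}
\ddt E_0+cD^2\le0 .
\end{equation}
We shall also use the equation in the form
\begin{equation}\label{cc}
\partial_tU+T_0U+B^*BU=B^*q+\bar g,\qquad\bar g=g+(T_0-T_w)U,
\end{equation}
where, pointwise in $(t,x)$,
\begin{equation}\label{pt}
|q|\lesssim|w|\big(|U|+|BU|\big),\qquad|\bar g|\lesssim|w|\big(|\nabla w|+|J|\big).
\end{equation}

\subsection{Decay of the energy}

\begin{lem}\label{LD}
We have $E_0(t)\le C_L(1+t)^{-3/2}$ and $\int_0^\infty(D+D^2)\dd t\le C_L$.
\end{lem}

\begin{proof}
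Fix $T<\infty$, and let
$\mathsf m=1+\sup_{t\le T}\|\widehat U(t)\|_{L^\infty_\xi}$, where the hat denotes
the Fourier transform in $x$. The symbol of $T_0$ is skew-Hermitian. So
\eqref{cc} gives, for almost every $\xi$,
\[
\frac12\partial_t|\widehat U|^2+|B\widehat U|^2
\le|\widehat q\,||B\widehat U|+|\widehat{\bar g}||\widehat U| .
\]
It follows that
$\mathsf m\lesssim1+L+\|q\|_{L^2(0,T;L^1_x)}+\|\bar g\|_{L^1(0,T;L^1_x)}$. By
\eqref{pt}, $\|q\|_{L^1_x}\lesssim\|U\|+D$ and
$\|\bar g\|_{L^1_x}\lesssim\|U\|D$. Since $\|D\|_{L^2_t}\le\delta$, we obtain
\begin{equation}\label{m}
\mathsf m\lesssim1+L+\Big(\int_0^TE_0\dd t\Big)^{1/2}<\infty .
\end{equation}

By Plancherel's theorem,
$\|U\|^2\lesssim\sigma^3\mathsf m^2+\sigma^{-2}\|\nabla U\|^2$ for all $\sigma>0$
and $t\le T$. Optimizing in $\sigma$ gives Nash's inequality
$\|U\|^{10/3}\lesssim\mathsf m^{4/3}\|\nabla U\|^2$. Since
$\|\nabla U\|_{s-1}\lesssim\min\{1,D\}$, we get
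$E_0^{5/3}\lesssim\mathsf m^{4/3}D^2$. Then \eqref{E0} implies
$\ddt E_0+c\,\mathsf m^{-4/3}E_0^{5/3}\le0$, and so
\[
E_0(t)\lesssim(1+\mathsf m^{-4/3}t)^{-3/2},\qquad t\le T .
\]
Inserting this into \eqref{m} gives $\mathsf m\lesssim1+L+\mathsf m^{2/3}$. Hence
$\mathsf m\lesssim1+L$ independently of $T$, which proves the first claim.

By \eqref{E0}, $\int_t^\infty D^2\lesssim E_0(t)$. The Cauchy-Schwarz inequality
gives $\int_t^{2t}D\le C_Lt^{-1/4}$, and we sum over $t=1,2,4,\dots$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\emph{Spatial derivatives.} By \eqref{B2} and Sobolev's inequality, the
$L^\infty_x$ norms of $U$, $\nabla w$, $A^*f$ and $J$ are $O(D)$. Let
$1\le k\le|\alpha|\le s$. Applying \eqref{moser} to $q$, to $g=\Lambda(w)(BU-q)$
and to the commutator in \eqref{ga}, we find
\[
\|\partial^\alpha q\|+\|g_\alpha\|\lesssim\|w\|_{L^\infty}D_{k,s}(U)+DE_k^{1/2}.
\]
We insert this into \eqref{sum}, and use
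$\|w\|_{L^\infty}\lesssim\min\{\delta,D\}$ and Young's inequality. With the
convention $E_{s+1}=0$, we have $E_{k+1}\lesssim D_{k,s}(U)^2$, and so
\[
\ddt E_k+cE_{k+1}\le C(D+D^2)E_k .
\]
By \eqref{E0}, this holds for $k=0$ too. Put
$H_k=E_k\exp\big(-C\int_0^t(D+D^2)\big)$. Then $\ddt H_k+cH_{k+1}\le0$ for
$0\le k\le s$. Every $H_k$ is therefore nonincreasing, and
\[
\frac{ct}2H_{k+1}(t)\le c\int_{t/2}^tH_{k+1}\dd\tau\le H_k(t/2).
\]
By Lemma \ref{LD}, $H_k\le E_k\le C_LH_k$. Induction on $k$ gives
$E_k\le C_L(1+t)^{-3/2-k}$, which is \eqref{d1}.

\emph{Lebesgue norms.} Apply the Gagliardo-Nirenberg inequality
$\|\phi\|_{L^r}\lesssim\|\phi\|^{1-\sigma}\|\nabla^2\phi\|^\sigma$, with
$\sigma=\frac34-\frac3{2r}$, to $w$ and to $f(t,\cdot,v)$. H\"older's inequality
in $v$ and \eqref{d1} then give \eqref{d2}.

\emph{Damped modes.} By \eqref{pt},
$\|q\|+\|\bar g\|\lesssim\delta(\|\nabla U\|+\|BU\|)$. We test \eqref{cc} with
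$U^\sharp$. Since $BU^\sharp=BU$, $(T_0U^\sharp,U^\sharp)=0$ and
$\|U^\sharp\|\le\|BU\|$,
\[
\frac12\ddt\|U^\sharp\|^2+\|BU\|^2=(q,BU)+(\bar g-T_0\Pi U,U^\sharp)
\lesssim\big(\|\nabla U\|+\delta\|BU\|\big)\|BU\| .
\]
Thus $\ddt\|U^\sharp\|^2+\|U^\sharp\|^2\le C\|\nabla U\|^2\le C_L(1+t)^{-5/2}$,
and $\|U^\sharp\|\le C_L(1+t)^{-5/4}$. The quantities $b-u$,
$\sqrt2\omega-\sqrt3\theta$ and $f^\perp$ are bounded linear functions of
$U\in\mathbb H$ which vanish on $\ker B$. They are therefore $O(|U^\sharp|)$, and
\eqref{d3} follows. \hfill$\Box$

\end{document}
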